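# Exact finite-size properties of the force and gap distributions of jammed configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** At jamming, small contact forces and small gaps follow power laws that are cut off in finite systems. Simulations have suggested that both cumulative distributions become linear below their cutoffs, as a consequence of isostaticity. Here we treat this regime rigorously. For optimal hard-sphere packings with arbitrarily weak pair disorder, at any size $N$ and in any dimension $d\ge2$, a Clausius–Clapeyron relation for a single contact expresses both distributions through one measure. At small arguments the gap density then decreases and the force density increases, up to factors that do not depend on $N$. The gap tail is linear, whereas contacts that soften under load produce no linear force tail. Given finite-size scaling and a moment bound, the two scaling functions cannot both be linear. For the ground state of the unperturbed perceptron, we bound the smallest force and gap and show that the force plateau is absent, with no scaling hypothesis. Finally, we determine both tails at fixed $N$ for several protocols and for the Edwards ensemble. The linear force tail is made of unstable contacts and does not follow from isostaticity.

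## I. Introduction

The stability of a jammed packing is decided by its weakest contacts and its narrowest gaps. Mean-field (MF) theory [1] predicts that gaps $h$, and forces $f$ associated with extended excitations, have densities

$$g(h)\sim h^{-\gamma},\qquad p(f)\sim f^{\theta},\qquad \gamma=0.41269\ldots,\quad \theta=0.42311\ldots \tag{1}$$

These values saturate a mechanical stability bound due to Wyart and coworkers [2,3],

$$\gamma=\frac1{2+\theta}. \tag{2}$$

Parisi and Zamponi recently proved Eq. (2) within the MF scaling equations [4]. For the negative-margin perceptron [5], a preprint by OpenAI derives the cumulative form of Eq. (1) from the microscopic model [6]. Both works take $N\to\infty$ first, so they do not describe the smallest forces and gaps of a finite sample.

Knowledge of that regime comes from simulations and scaling arguments. Charbonneau *et al.* [7] collapsed the finite-size distributions of several sphere models. They found that both cumulative distribution functions (cdfs) end in a linear tail, as had been seen earlier for gaps in disk packings [8]. They attributed both tails to the single state of self stress, and left their verification and robustness open. In the perceptron, however, Kallus [9] had observed $p(f)\sim\mathrm{const}$ for two protocols and $p(f)\sim f$ for a third.

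In this work we obtain four results.

1. For optimal sphere packings, $p$ and $g$ have an exact joint representation at every $N$ and $d$. It fixes their monotonicity and gives the linear gap tail (Theorem 1).
2. In the scaling limit, the gap cdf is concave and the force cdf is convex. Under a moment bound, a linear gap tail excludes a linear force tail (Theorem 2).
3. In the perceptron ground state, the smallest force is at least of order $1/N$ and the smallest gap is at least $e^{-O(\ln^2N)}$. There is no force plateau below a scale of the latter form (Theorem 3).
4. At fixed $N$, we prove the cumulative form of both behaviors seen by Kallus, and find the crossover between them in the Edwards ensemble (Theorem 4).

Our method is to vary the disorder of one constraint while freezing the rest. This idea underlies Wegner estimates [10], critical couplings in spin glasses [11], and smoothed analysis in optimization [12,13]. The additional ingredient here is to vary two conjugate parameters of the same contact.

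Section II defines the models and the scaling forms to be tested. Section III treats spheres, Sec. IV the perceptron ground state, and Sec. V the dependence on protocol. Section VI discusses the scope of the results.

## II. Model systems and finite-size scaling

### A. Optimal sphere packings

Consider $N$ spheres in a periodic box of side $L\ge0$ in $d\ge2$, with reduced positions $\mathbf x_i$ on the unit torus. A pair $c=(i,j)$ has nominal diameter $\sigma_c$ and distance $r_c=L\,\mathrm{dist}(\mathbf x_i-\mathbf x_j+\mathbf A_c,0)$. Diameters and shifts $\mathbf A_c$ are arbitrary but fixed. This covers monodisperse, polydisperse and Mari–Kurchan [14] spheres.

The reduced positions range over a fixed nonempty compact semialgebraic set on which no reduced pair distance vanishes. This set may be essentially all of configuration space, or a neighborhood of a chosen glass or crystal.

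Define the separation $t_c=\chi(r_c/\sigma_c-1)$. Here $\chi(t)=t$ up to some range $\ell>0$, and $\chi$ continues linearly beyond $\ell$ with an arbitrarily small positive slope. An *optimal packing* at pressure $P>0$ minimizes

$$U=PL^d+\sum_cJ_ct_c\qquad\text{subject to}\qquad h_c=t_c-a_c\ge0\ \text{ for all }c. \tag{3}$$

Thus $a_c$ perturbs a pair diameter, and $J_c$ is a weak pair force of essentially finite range. All these variables are independent, with density

$$\rho(u)=e^{-|u|/w}/(2w).$$

The strength $w>0$ is arbitrary and may vanish as $N$ grows.

Let $V$ be the minimum of $U$. It is concave in $J_c$, hence differentiable almost everywhere, so $t_c=\partial V/\partial J_c$ is almost surely the same in all minimizers. The contact force is $f_c=\partial V/\partial a_c$, the Lagrange multiplier of the hard core.

We use three standard facts about semialgebraic sets and functions [15]:

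- The class is preserved by taking infima and suprema over some of the variables.
- A function of one variable is $C^2$ outside a finite set and has finitely many critical values.
- The number of connected components is uniformly bounded over a semialgebraic family.

### B. Perceptron

Let $\xi_1,\dots,\xi_M$ be independent standard Gaussian vectors in $\mathbb R^N$, with $N\ge2$, $M\ge N+2$ and $\alpha=M/N$. No further disorder is added. For a unit vector $x$, set

$$H(x)=\max_\mu\xi_\mu\cdot x,\qquad h_\mu(x)=H(x)-\xi_\mu\cdot x .$$

The ground state $x_*$ minimizes $H$, with value $r_*$. It is almost surely unique, because $r_*$ is concave under a common translation of the patterns, and its gradient equals every minimizer wherever it exists.

The nonconvex regime is $r_*>0$, in which the origin is interior to the convex hull of the patterns. Other samples, which are exponentially rare for fixed $\alpha>2$ [16], contribute zero to all distributions below.

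A jammed state is a local minimum $x$ of $H$, with value $r>0$. Force balance reads $rx=\sum_c\lambda_c\xi_c$, where the sum is over contacts, $\lambda_c\ge0$ and $\sum_c\lambda_c=1$. With fewer than $N$ contacts, rotating $x$ toward a direction orthogonal to all of them would lower $H$.

Almost surely, the jammed states are therefore the facets of the hull that contain the foot $rx$ of their normal in their interior. Each has $N$ contacts for $N-1$ degrees of freedom, and hence exactly one state of self stress. The forces $f_c=N\lambda_c$ have unit mean.

Opening a contact $c$ leads to the adjacent facet, in which some $\xi_\nu$ replaces $\xi_c$. Project onto the plane orthogonal to the ridge shared by the two facets. The ridge becomes a point $y$, and the two patterns become $y_c$ and $y_\nu$. Let $\psi$ be the angle from $x$ to $y$, and let $\varphi\in(0,\pi)$ be the angle between the two facet normals. Then

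$$r=|y|\cos\psi,\qquad \lambda_c=\frac{|y|\sin\psi}{|y_c-y|},\qquad h_\nu=|y_\nu-y|\sin\varphi. \tag{4}$$

The hyperplane of the adjacent facet lies at distance $r'=|y|\cos(\varphi-\psi)\ge r_*$ from the origin, so

$$r-r'=2|y|\sin(\varphi/2)\sin(\varphi/2-\psi). \tag{5}$$

Following Refs. [2,9], we call the contact *stable* if $r'\ge r$, that is, if $\varphi\le2\psi$. All contacts of the ground state are stable. Let $\Delta$ be the diameter of the hull and $h_{\min}$ the smallest positive gap. Since $\sin\varphi\le2\tan(\varphi/2)$, a stable contact satisfies

$$h_{\min}\le 2\Delta\tan\psi\le 2\lambda_c\Delta^2/r. \tag{6}$$

### C. Proposed finite-size scalings

Let $n_h(s)$ and $n_f(s)$ count the gaps and forces in $(0,s]$. We write $c_h=\mathbb E n_h/N$ and $c_f=\mathbb En_f/N$, with densities $g$ and $p$. Equations (1) and (2) suggest the cutoffs

$$f_N=N^{-1/(1+\theta)},\qquad h_N=N^{-1/(1-\gamma)}=f_N/N .$$

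With $n_e$ counting only extended contacts, finite-size scaling [7,9] asserts that there are finite limits

$$\mathbb En_h(xh_N)\to C_h(x),\qquad \mathbb En_e(xf_N)\to C_e(x). \tag{7}$$

Reference [7] further proposes that

$$C_h(x)\sim x\quad\text{and}\quad C_e(x)\sim x\qquad(x\ll1). \tag{8}$$

The second relation corresponds to a plateau of height $N^{-\theta/(1+\theta)}\approx N^{-0.297}$ in the force density.

## III. Finite-size effects in sphere packings

### A. An exact relation between forces and gaps

Fix a pair $c$, and freeze all the disorder except $(a,J)=(a_c,J_c)$. Let $W(t)$ be the minimum of $U-Jt_c$ over configurations that have $t_c=t$ and satisfy all other constraints, with $W=\infty$ if there are none. Then

$$V(a,J)=\min_{t\ge a}\,[W(t)+Jt]. \tag{9}$$

The function $W$ is semialgebraic and lower semicontinuous. It is infinite for $t<-1$ and grows superlinearly as $t\to\infty$. The function $V$ is nondecreasing and continuous in $a$. Left continuity follows from compactness, and right continuity from a small dilation of the box, which increases every separation.

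For $W(b)<\infty$, define

$$J^*(b)=\sup_{t>b}\frac{W(b)-W(t)}{t-b}. \tag{10}$$

At $a=b$, the pair is in contact if $J>J^*(b)$ and open if $J<J^*(b)$. The supremum is finite wherever $W$ is differentiable. Call $b$ *regular* if $W$ and $J^*$ are finite and $C^2$ near $b$. This excludes only finitely many points of the domain of $W$.

For regular $b$, the contact is lost when its force drops to

$$f^*(b)=W'(b)+J^*(b)\ge0 .$$

If $f^*>0$, the supremum in Eq. (10) is approached neither as $t\downarrow b$ nor as $t\to\infty$. It is therefore attained at some $t=b+h^*$. In other words, the packing jumps from a state in which the pair carries force $f^*$ to one in which it has gap $h^*$.

Whenever the supremum is attained at a regular $b$, the quotient in Eq. (10), at that fixed $t$, touches $J^*$ from below as a function of $b$. The two derivatives then agree:

$$\frac{dJ^*}{db}=\frac{f^*}{h^*}. \tag{11}$$

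This is the Clausius–Clapeyron relation for the boundary between the closed and open states of the pair. It also shows that $h^*$ is unique when $f^*>0$.

Collect the jumps in the positive measure

$$\mathcal M=\frac1N\sum_c\mathbb E\int_{f^*>0}db\;\rho(b)\,\rho(J^*)\,f^*\,\delta_{(f^*,h^*)} ,$$

and let $\mathcal M_f$ and $\mathcal M_h$ be its two marginals. Let $t_0(J)$ be the largest unconstrained minimizer of $W(t)+Jt$.

**Theorem 1.** *For every $N$, $d\ge2$ and $w>0$,*

$$p(f)=\frac1N\sum_c\mathbb E\int db\;\rho(b)\,\rho(J^*+f-f^*)\,\mathbf 1_{f^*<f}, \tag{12}$$

$$g(h)=\frac1N\sum_c\mathbb E\left[\int dJ\,\rho(J)\rho(t_0-h)+\int_{f^*>0}db\;\frac{f^*}{h^*}\,\rho(J^*)\,\rho(b+h^*-h)\,\mathbf 1_{h^*>h}\right]. \tag{13}$$

*These formulas have the following consequences.*

*(a) As measures on $(0,\infty)$,*

$$f\,dp=\mathcal M_f+fR_f\,df,\qquad -h\,dg=\mathcal M_h+hR_h\,dh, \tag{14}$$

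*where $|R_f|\le p/w$ and $|R_h|\le g/w$.*

*(b) The function $e^{f/w}p(f)$ is nondecreasing, and $e^{-h/w}g(h)$ is nonincreasing.*

*(c) The gap tail is linear: $c_h(s)=g(0^+)s+o(s)$, with $0<g(0^+)<\infty$.*

*(d) Softening contacts, meaning those with $\partial f_c/\partial a_c<0$, contribute only $o(s)$ to $c_f(s)$.*

*Proof.* For regular $a=b$ and $J>J^*(b)$, we have $V=W(a)+Ja$ in a neighborhood of $(b,J)$. Hence

$$f=W'(b)+J=f^*+J-J^*,\qquad \partial f/\partial a=W''(b).$$

Changing variables from $J$ to $f$ gives Eq. (12).

For the gaps, fix $J$ outside the finite set made of the critical values of $J^*$ and its values at irregular points. Call a maximal nondegenerate interval of constancy of $V(\cdot,J)$ a *flat*. If the pair is open, then $a$ lies in a flat.

Conversely, let $t$ be the right end of a flat. At $a=t$ the minimizer in Eq. (9) must be $t$ itself, since otherwise the flat would extend further. Thus $t$ is a minimizer throughout the flat, and the gap equals $t-a$ for almost every $(a,J)$. At fixed $J$, the gap density of the pair is therefore

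$$\sum_{\text{flats }[b,t]}\rho(t-h)\,\mathbf 1_{h<t-b}. \tag{15}$$

One flat is $(-\infty,t_0]$, and it gives the first term of Eq. (13). Now consider a flat with finite left end $b$. For $a<b$ we have $V(a,J)<V(b,J)$, so the minimizer lies in $[a,b)$. Letting $a\uparrow b$, continuity of $V$ and lower semicontinuity of $W$ give $W(b)+Jb=V(b,J)$.

Both $b$ and $t$ are thus minimizers at $a=b$. This means that $J=J^*(b)$, with the supremum attained at $t$. By the choice of $J$, the point $b$ is regular and $dJ^*/db\ne0$. Equation (11) then gives $f^*>0$ and $t=b+h^*$.

In the other direction, suppose that $J^*(b)=J$ and $f^*(b)>0$. Then $V$ is constant on $[b,b+h^*]$. Just to the left of $b$ we have $V(a,J)\le W(a)+Ja<V(b,J)$, because the middle expression has slope $f^*>0$ at $b$. Hence $b$ is the left end of a flat.

Bounded flats thus correspond one to one with the solutions of $J^*(b)=J$ that have $f^*>0$. Integrating Eq. (15) against $\rho(J)\,dJ$, and substituting $dJ=(f^*/h^*)\,db$ on each monotone branch, gives Eq. (13).

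To obtain (a), differentiate Eqs. (12) and (13). The indicators produce the marginals of $\mathcal M$, and the remaining terms are bounded using $|\rho'|\le\rho/w$. Statement (b) holds for each integrand separately.

For (c), the limit $g(0^+)$ exists by (b), and it is positive because of the first term in Eq. (13). Since $V$ is semialgebraic jointly in all the $a_c$ and $J_c$, the number of flats is uniformly bounded. Equation (15) then shows that $g$ is bounded.

For (d), note that $W''(b)<0$ makes the quotient in Eq. (10) exceed $-W'(b)$ for $t$ slightly above $b$, so that $f^*>0$. The density of softening contacts is thus at most $(2wN)^{-1}\sum_c\Pr[0<f^*(a_c)<f]$, which vanishes as $f\to0$. ∎

Softening is the usual behavior of weak contacts in isostatic hard-sphere packings, where prestress makes the second-order cost of an opening negative [2].

The proof also shows that Eq. (12), and hence its monotonicity, holds for any class of contacts whose definition does not depend on $J_c$ in the range $J_c>J^*$. Contacts of particles with $d+1$ contacts, the usual criterion for bucklers, form one such class.

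### B. Shape of the scaling functions

We now let $N$ grow with $f_N/w\to0$. For instance, $w=N^{-1/2}$ is allowed.

In the picture of Refs. [2,3], opening an extended contact by $s$ displaces of order $N$ particles by amounts of order $s$. The enthalpy changes by $fs$ minus a term of order $Ns^2$, and the motion continues until a gap closes. We adopt this property as a definition.

Fix $\kappa>0$. A contact is *extended* if some admissible configuration opens it by an amount $s\ge\kappa h_{\min}$, with

$$U-V\le f_cs-\kappa Ns^2. \tag{16}$$

**Theorem 2.** *Suppose that $f_N/w\to0$ and that the limits (7) exist.*

*(a) $C_h$ is concave and $C_e$ is convex. In particular, $C_h(x)\ge xC_h(1)$ for $x\le1$.*

*(b) Suppose in addition that $\mathbb E[n_e(f_N)^k]\le B^k$ for some $k>1$ and all $N$. Then, for $x\le1/2$,*

$$C_e(x)\le 2Bx\,\big[C_h(x/\kappa^2)\big]^{1-1/k}. \tag{17}$$

*Hence $C_h(x)=O(x)$ implies $C_e(x)=O(x^{2-1/k})$, and the two relations in Eq. (8) cannot both hold.*

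*Proof.* Freeze everything except $J_c$. For $J_c>J^*$, neither the optimal configurations nor $h_{\min}$ depend on $J_c$. For any configuration that opens $c$ by $s$,

$$U-V-f_cs=(U-J_ct_c)-W(a_c)-W'(a_c)s$$

does not depend on $J_c$ either. Extended contacts therefore form a class to which Theorem 1(b) applies.

On the scales $f_N$ and $h_N$, the exponential factors in Theorem 1(b) tend to one. The increments of $C_h$ over intervals of equal length are thus nonincreasing, and those of $C_e$ are nondecreasing. Since both functions are monotone, (a) follows.

For (b), optimality gives $U\ge V$, so Eq. (16) implies $f_c\ge\kappa^2Nh_{\min}$. Suppose that, with the other variables frozen, $c$ is extended and has $f_c\le u$ for some value of $J_c$. Then $f^*\le u$, and $h_{\min}\le u/(\kappa^2N)$ for *every* $J_c>J^*$.

Compare the probabilities of the two intervals $f_c\in(f^*,u]$ and $f_c\in(u,f_N]$, and sum over $c$. This gives the finite-$N$ inequality

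$$\mathbb En_e(u)\le\frac{u\,e^{f_N/w}}{f_N-u}\;\mathbb E\Big[n_e(f_N)\,\mathbf 1_{h_{\min}\le u/(\kappa^2N)}\Big]. \tag{18}$$

Set $u=xf_N$, so that $u/N=xh_N$. Hölder's inequality, together with $\Pr[h_{\min}\le s]\le\mathbb En_h(s)$, yields Eq. (17). ∎

Theorem 2(a) bounds the gap tail from below. A matching upper bound follows under one further hypothesis: that all jumps with $h^*\le h_N$ start from extended contacts and obey $f^*/h^*\le N/\kappa$.

Indeed, compare Eqs. (12) and (13) for $h\le h_N$. These jumps contribute at most $(1+o(1))(N/\kappa)\,p_e(f)$ to $g(h)$, where $p_e$ is the density of extended forces and $f$ is any point of $(f_N/\kappa,2f_N/\kappa)$. All other terms contribute at most $(1+o(1))g(h_N)$. Averaging over $f$ and using Theorem 1(b), we obtain $C_h(x)\le[C_h(1)+C_e(2/\kappa)]\,x$ for $x\le1$.

## IV. Finite-size effects in the perceptron

The perceptron is exactly isostatic, and its patterns already supply the disorder that we need. The following bounds use no scaling hypothesis and no classification of contacts.

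**Theorem 3.** *Let $m=\lceil\log_2M\rceil$. For the ground state and every $\Lambda\ge M$,*

$$c_f(s)\le2\alpha^2s\qquad\text{for } s\le N/2, \tag{19}$$

$$\Pr\big[r_*>0,\ h_{\min}\le\Lambda^{-14m}\big]\le4/\Lambda, \tag{20}$$

$$c_f(s)\le6\alpha^2\Lambda^{-1/2}s\qquad\text{for } s\le\Lambda^{-14m-8}. \tag{21}$$

At fixed $\alpha$, Eq. (19) shows that the smallest force is at least of order $1/N$. Equation (21) shows that $c_f(s)/s$ falls below any prescribed inverse power of $N$ once $s\le e^{-C\ln^2N}$, for a suitable $C$. A plateau of height $N^{-0.297}$ therefore cannot extend to zero force.

*Proof.* We proceed in five steps.

*Step 1: a one-parameter family of samples.* Fix $c$, and condition on all the differences $\xi_\mu-\xi_c$ and on $\omega=\xi_c/|\xi_c|$. The remaining variable $v=\ln|\xi_c|$ has density $q(v)\propto\exp(Nv-\frac12\sum_\mu|\xi_\mu|^2)$. Its logarithmic derivative is

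$$S=N-\xi_c\cdot\sum_\mu\xi_\mu,\qquad\text{with}\quad \mathbb ES^2=N(M+1)\le M^2 .$$

Let $\mathcal D$ be an event that persists when $v$ decreases. Let $\mathcal I\subset\mathcal D$ be an event that confines $v$ to a set of length at most $l$ for every value of the conditioning. From $q(v)\le\int_{-\infty}^v|q'|$ and the Cauchy–Schwarz inequality,

$$\Pr[\mathcal I]\le l\,\mathbb E\big[|S|\mathbf 1_{\mathcal D}\big]\le lM\Pr[\mathcal D]^{1/2}. \tag{22}$$

Along this family $H(x)=e^v\omega\cdot x+h_c(x)$, and the function $h_c$ does not depend on $v$. The ground state minimizes $\omega\cdot x+e^{-v}h_c(x)$, so $h_c(x_*)$ is nondecreasing in $v$.

*Step 2: small forces.* If $c$ is a contact, decreasing $v$ leaves $x_*$, the gaps and $\Delta$ unchanged, while $r_*\propto e^v$. Force balance states that $\sum_{\mu\ne c}\lambda_\mu(\xi_\mu-\xi_c)$ is minus the component of $\xi_c$ orthogonal to $x_*$. Therefore $1-\lambda_c\propto e^v$ as well.

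The event that $c$ is a contact with $f_c\le s$ thus confines $v$ to a length $-\ln(1-s/N)\le2s/N$. Applying Eq. (22) and summing over $c$ proves Eq. (19).

*Step 3: near contacts persist in all low states.* Fix $\delta>0$ and $\eta\in(0,1]$. We claim that, with probability at least $1-M^2\eta$, every $c$ with $h_c(x_*)\le\delta$ satisfies

$$h_c(x)\le\delta+2\,[H(x)-r_*]/\eta\qquad\text{for all unit }x. \tag{23}$$

Increasing $v$ by $\ln(1+\eta)$ turns $H$ into $(1+\eta)H-\eta h_c$. Let $\tilde x$ be the new minimizer. By the monotonicity found in Step 1, the event $h_c(x_*)\le\delta<h_c(\tilde x)$ confines $v$ to a length at most $\eta$. Its probability is at most $M\eta$ for each $c$.

Outside this event, $h_c(x_*)\le\delta$ implies

$$(1+\eta)H(x)-\eta h_c(x)\ge(1+\eta)H(\tilde x)-\eta h_c(\tilde x)\ge(1+\eta)r_*-\eta\delta ,$$

which gives Eq. (23).

*Step 4: halving the number of small gaps.* Let $A(\delta)=\{\mu:h_\mu(x_*)\le\delta\}$. For $0<\delta\le1$ and integer $j\ge1$, we show that

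$$\Pr\big[|A(\delta\Lambda^{-14})|\ge N+j\big]\le\Pr\big[|A(\delta)|\ge N+2j\big]+4\Lambda^{-2}. \tag{24}$$

Set $\delta'=\delta\Lambda^{-14}$, $\tau=\delta\Lambda^{-8}$ and $\eta=\Lambda^{-4}$. Let $\xi'=\sqrt{1-\tau^2}\,\xi+\tau\zeta$, where $\zeta$ is an independent sample. Then $\xi'$ has the same law as $\xi$. In this step, primes on $H$, $h$, $A$, $x_*$ and $r_*$ refer to $\xi'$.

By Markov's inequality, all $|\xi_\mu|$ and $|\zeta_\mu|$ are at most $\Lambda^2$, except with probability $2\Lambda^{-2}$. Each pattern then moves by at most $\epsilon=2\tau\Lambda^2$. It follows that $H'(x_*)-r_*'\le2\epsilon$ and $|h_\mu-h'_\mu|\le2\epsilon$.

Apply Eq. (23) to the sample $\xi'$, with threshold $\delta'$, at the point $x=x_*$. Except with a further probability $\Lambda^{-2}$, every $\mu\in A'(\delta')$ obeys

$$h_\mu(x_*)\le2\epsilon+\delta'+4\epsilon/\eta\le7\epsilon/\eta=14\,\delta\Lambda^{-2}\le\delta .$$

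Hence $A'(\delta')\subset A(\delta)$.

Suppose that $|A'(\delta')|\ge N+j$. Project these patterns onto the hyperplane $\{z:z\cdot x_*'=r_*'\}$, which moves each of them by at most $\delta'$. Among the projections, choose a simplex of maximal volume in their affine hull. Complete its vertex set to a set $T$ of $N$ indices if necessary.

By Cramer's rule, every projection is an affine combination of those in $T$, with coefficients in $[-1,1]$. At least $j$ patterns outside $T$ therefore lie within $(N+1)\delta'$ of the hyperplane through $\{\xi'_\mu\}_{\mu\in T}$.

Now condition on a sample $\xi$ with $|A(\delta)|<N+2j$. The set $T$ is determined by its complement in $A(\delta)$, so there are at most $M^{3j}$ choices of $T$ and of $j$ further indices. Given also the patterns in $T$, the $j$ signed distances to the hyperplane are independent Gaussians of standard deviation $\tau$. The total probability is thus at most

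$$M^{3j}(M\delta'/\tau)^j\le\Lambda^{-2},$$

which proves Eq. (24).

Start from $\delta=1$, where $|A|\ge N+2^m$ is impossible, and apply Eq. (24) for $j=2^{m-1},\dots,2,1$. We obtain

$$\Pr\big[|A(\Lambda^{-14m})|\ge N+1\big]\le4m\Lambda^{-2}\le4/\Lambda .$$

Since there are $N$ contacts when $r_*>0$, this proves Eq. (20).

*Step 5: absence of the plateau.* Let $\mathcal D_c$ be the event that $r_*>0$, that $c$ is a contact, and that at least one of the following holds:

$$h_{\min}\le\Lambda^{-14m},\qquad\Delta>2\Lambda^2,\qquad r_*<\Lambda^{-2}.$$

By Step 2, $\mathcal D_c$ persists when $v$ decreases. By Eq. (6), it occurs whenever $c$ is a contact with $f_c\le\Lambda^{-14m-8}$.

The first two alternatives have probabilities at most $4/\Lambda$ and $\Lambda^{-2}$. For the third, note that the centroid of the patterns is Gaussian with covariance $I/M$ and is independent of the shape of the hull. Moreover, $r_*$ is the distance from the origin to the boundary of the hull.

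Ball's theorem [17] states that a convex body in $\mathbb R^N$ has standard Gaussian surface area at most $4N^{1/4}$. Integrating over the inner parallel bodies of the hull gives

$$\Pr[0<r_*<\Lambda^{-2}]\le4N^{1/4}M^{1/2}\Lambda^{-2}\le4/\Lambda .$$

Thus $\Pr[\mathcal D_c]\le9/\Lambda$. Using this in Eq. (22), with $l=2s/N$, proves Eq. (21). ∎

## V. Cumulative distributions for different protocols

We next identify the origin of the linear force tail that many protocols do produce. A *protocol* is any rule that assigns probabilities to the jammed states of a perceptron sample. We consider three in particular.

- *Sequential linear programming* (SLP) [9] shoots a ray from the origin in a uniformly random direction. It takes the normal of the facet that is hit as the next direction, and stops when the facet repeats.
- *Edge jumping* [9] moves to adjacent facets of smaller $r$ until none is available. We start it from the facet hit by a uniformly random ray.
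- The *Edwards ensemble* [18] weights the jammed states of each sample in proportion to $e^{-\beta r}$. It is flat at $\beta=0$ and selects the ground state at $\beta=\infty$.

To stay away from the convex limit, we fix $r_0>0$ and count only states with $r\ge r_0$. In this section all constants, including those implied by $\asymp$, depend only on $N$, $M$ and $r_0$.

**Theorem 4.** *For all sufficiently small $s$, the following statements hold.*

*(a) For every protocol, $c_h(s)\le Cs$ and $c_f(s)\le Cs$. Stable contacts contribute at most $Cs^2$ to $c_f(s)$.*

*(b) For each of the three protocols above, $c_h(s)\asymp s$.*

*(c) For SLP, $c_f(s)\asymp s$. For edge jumping, $c_f(s)\asymp s^2$. In the Edwards ensemble, uniformly in $0\le\beta\le\infty$,*

$$c_f(s)\asymp s\,\big[s+(1+\beta)^{-1/2}\big]. \tag{25}$$

*Proof of the upper bounds.* For a fixed set of $N$ patterns, the signed distance of any other pattern from their hyperplane has density at most $(2\pi)^{-1/2}$. Summing over the finitely many choices gives $c_h(s)\le Cs$.

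For the forces, sum over the choices of the ridge, of $c$ and of $\nu$, and condition on the ridge patterns. The point $y$ is then fixed, and $y_c$ and $y_\nu$ are independent standard planar Gaussians.

Use polar coordinates about $y$, with $D=|y_c-y|$. The joint density of $D$ and the polar angle of $y_c$ is at most $De^{-(D-|y|)^2/2}$. The polar angle of $y_\nu$ has density at most $C(1+|y|)$. Up to shifts and signs, these two angles are $\psi$ and, at fixed $y_c$, $\varphi$.

Because $|y|\ge r_0$, Eq. (4) shows that $f_c\le s$ requires $\psi\le CsD$. All moments of $|y|$ are finite, so integration gives $c_f(s)\le Cs$. A stable contact also requires $\varphi\le2\psi$, which supplies a second factor of $s$. This proves (a), and also the upper bound for edge jumping, whose final contacts are all stable.

The Edwards weight of a state is at most $e^{-\beta(r-r_*)}\le e^{-\beta(r-r')}$. For $\varphi>2\psi$, Eq. (5) gives

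$$r-r'\ge2r_0(\varphi-2\psi)^2/\pi^2 .$$

The integral of the resulting bound on the weight over $\varphi$ is at most $2\psi+C(1+\beta)^{-1/2}$. Integrating over $\psi\le CsD$ gives the upper bound in Eq. (25).

*Proof of the lower bounds.* We construct a reference sample. Let $e_1,e_2$ be coordinate vectors, and set $r_1=2r_0$ and $R=4r_1$.

- Place $N-1$ ridge patterns at the vertices of a regular simplex of inradius $R$, centered at $r_1e_1$ and orthogonal to $e_1$ and $e_2$. For $N=2$, this is the single point $r_1e_1$.
- Set $\xi_c=r_1e_1-Re_2$ and $\xi_\nu=r_1e_1+Re_2$.
- Place all other patterns at $-Re_1$.

Writing $x=(x_1,x_\perp)$, we have

$$H(x)\ge\max\big(r_1x_1+R|x_\perp|/\sqrt2,\;-Rx_1\big),$$

which exceeds $r_1$ unless $x=e_1$. Hence $e_1$ is the unique minimizer. In a small neighborhood of this sample, the ground state stays close to $e_1$, has $r_*>r_0$, and takes its contacts from the $N+1$ top patterns.

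The signed angles $\psi$ and $\varphi$ vanish at the reference sample. They can be varied independently by rotating $y_c$ and $y_\nu$ about $y$. They are therefore part of a smooth local coordinate system, in which the Gaussian density is bounded below. By Eq. (4), $f_c\asymp\psi$ and $h_\nu\asymp\varphi$ there.

For small $\psi,\varphi>0$, the ridge forms a facet $F$ with $\xi_c$ and a facet $F'$ with $\xi_\nu$. The facet $F$ is jammed, since $\lambda_c>0$ and its other multipliers are close to $1/(N-1)$. Projected along $e_1$, the two facets cover the convex hull of the top patterns, so the ground state is one of them.

By Eq. (5), $F$ is the ground state when $\varphi<2\psi$, and $r-r_*\le C\varphi^2$ in any case. Also, $F$ subtends a solid angle that is bounded below, and there are at most $\binom MN$ jammed states. Consequently, $F$ is selected with probability bounded below:

- by SLP, for all small $\psi,\varphi>0$;
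- by edge jumping, for $\varphi<2\psi$;
- by the Edwards ensemble, for small $\varphi<\max[2\psi,(1+\beta)^{-1/2}]$.

Integrating over these regions with $\psi\le s/C$ gives the lower bounds in (c). Keeping $\psi$ in a fixed small interval away from zero, and taking $\varphi\le s/C$, gives the lower bound in (b). ∎

## VI. Discussion

Table I collects the results. The gap tail is linear in every ensemble for which we determined it. The force tail ranges from linear to quadratic among states that all have exactly one state of self stress, so isostaticity alone does not determine it.

**Table I.** Left tails of the cumulative distributions.

| System | Regime | Gaps | Forces |
|---|---|---|---|
| Optimal spheres, any $d\ge2$ | fixed $N$ | linear | $o(s)$ for softening contacts |
| Optimal spheres, any $d\ge2$ | scaling limit, under the hypotheses of Theorem 2 | concave | convex, and Eq. (17) |
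| Perceptron ground state | all $N$, explicit constants | Eq. (20) | Eqs. (19) and (21) |
| Perceptron, SLP | fixed $N$ | $\asymp s$ | $\asymp s$ |
| Perceptron, edge jumping | fixed $N$ | $\asymp s$ | $\asymp s^2$ |
| Perceptron, Edwards ensemble | fixed $N$ | $\asymp s$ | Eq. (25) |

These findings are compatible with the data of Ref. [7], whose packings were produced by local algorithms. They do change the interpretation of those data. By Theorem 4(a), a linear force tail in the perceptron consists asymptotically of contacts whose opening leads to a better state. This suggests a direct test in sphere packings: opening the weakest contacts and keeping only the moves that increase the density should remove the linear tail of the extended forces, and leave that of the gaps.

Theorem 1 also gives a common origin to the two critical distributions. The depletion of small forces and the excess of small gaps are the marginals of one measure, which counts the jumps that turn a contact into a gap. This is a finite-size counterpart of the matching between small-gap and small-force masses found in the thermodynamic limit of the perceptron [6]. If $\mathcal M$ concentrates along a curve $f^*\sim(h^*)^z$, equating its marginals gives $z=(1-\gamma)/(1+\theta)=\gamma$. We offer this last relation as a prediction, not a theorem.

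Several questions remain open. Theorems 1 and 2 concern packings that are optimal within a prescribed region and carry weak pair disorder, and they do not cover rapid quenches. Theorem 2 assumes that the scaling functions exist, and the constants in Theorem 4 are not uniform in $N$. Theorem 3 is unconditional, but its scale $e^{-O(\ln^2N)}$ lies well below the expected cutoffs. Proving that those cutoffs are $f_N$ and $h_N$ would require control of $\mathcal M$ down to jumps that exchange only a few contacts.

## References

[1] P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani, and F. Zamponi, Nat. Commun. **5**, 3725 (2014).

[2] M. Wyart, Phys. Rev. Lett. **109**, 125502 (2012).

[3] E. Lerner, G. Düring, and M. Wyart, Soft Matter **9**, 8252 (2013).

[4] G. Parisi and F. Zamponi, "A proof of an identity for the critical exponents of jamming," arXiv:2606.03300 (2026).

[5] S. Franz and G. Parisi, J. Phys. A **49**, 145001 (2016).

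[6] OpenAI, "Microscopic jamming in the negative spherical perceptron," preprint, github.com/openai/math (2026).

[7] P. Charbonneau, E. I. Corwin, R. C. Dennis, R. Díaz Hernández Rojas, H. Ikeda, G. Parisi, and F. Ricci-Tersenghi, Phys. Rev. E **104**, 014102 (2021); arXiv:2011.10899.

[8] H. Ikeda, C. Brito, and M. Wyart, J. Stat. Mech. (2020) 033302.

[9] Y. Kallus, Phys. Rev. E **93**, 012902 (2016).

[10] F. Wegner, Z. Phys. B **44**, 9 (1981).

[11] C. M. Newman and D. L. Stein, "Ground state stability and the nature of the spin glass phase," arXiv:2110.11229 (2021).

[12] D. A. Spielman and S.-H. Teng, J. ACM **51**, 385 (2004).

[13] R. Beier and B. Vöcking, SIAM J. Comput. **35**, 855 (2006).

[14] R. Mari and J. Kurchan, J. Chem. Phys. **135**, 124504 (2011).

[15] L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998).

[16] J. G. Wendel, Math. Scand. **11**, 109 (1962).

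[17] K. Ball, Discrete Comput. Geom. **10**, 411 (1993).

[18] S. F. Edwards and R. B. S. Oakeshott, Physica A **157**, 1080 (1989).
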